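# The strength of monadic decidability: the rationals, the binary tree, and Turing ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over $\mathsf{RCA}_0$, decidability of the monadic second-order (MSO) theory of $(\mathbb Q,<)$ is equivalent to the existence of all finite iterates of the hyperjump. We also reverse Rabin's decidability theorem over $\mathsf{RCA}_0$, where the previous reversal assumed $\Pi^1_2$-comprehension. Consequently, if set quantifiers range over a Turing ideal, each of the two theories either stays the same or becomes undecidable, and we determine when each case occurs. In particular, S2S with quantification over the computable, arithmetical or hyperarithmetical sets is undecidable. This answers questions of Avigad and Gasarch and of Taranovsky.

## 1. Introduction

The MSO theories of $(\mathbb N,<)$, of $(\mathbb Q,<)$ and of the binary tree $\mathbb T$ (the theory S2S) are decidable, by theorems of Büchi and Rabin [Ra]. Shelah [Sh] gave a second proof for $\mathbb Q$. Which axioms do these theorems need?

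Following [KMPS], we formalize decidability through fragments of bounded depth. The *depth* of a formula is the height of its syntax tree, where a conjunction, a disjunction or a block of like quantifiers counts as one node, whatever its length. For each standard $d$, $\mathsf{RCA}_0$ has a truth definition for depth $d$. The statement $\mathrm{Dec}_d(K)$ says that some Turing machine decides which MSO sentences of depth at most $d$ hold in $K$.

### Previous results

* For large $d$, $\mathrm{Dec}_d(\mathbb N)$ is equivalent to $\Sigma^0_2$-induction over $\mathsf{RCA}_0$ (Kołodziejczyk, Michalewski, Pradic and Skrzypczak [KMPS]).
* Over $\Pi^1_2\text{-}\mathsf{CA}_0$, Rabin's theorem is equivalent to $\forall n\,(\Sigma^0_2)_n\text{-Det}$, the determinacy of all Boolean combinations of $\Sigma^0_2$ sets. It is also equivalent to $\Pi^1_3$-reflection for $\Pi^1_2\text{-}\mathsf{CA}_0$ (Kołodziejczyk and Michalewski [KM]). The last two principles are equivalent to each other over $\mathsf{ACA}_0$ (Pacheco and Yokoyama [PY]).
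* For $\mathbb Q$, Pradic's thesis [Pr] has preliminary results which, as I recall them, point to $\Pi^1_1$-comprehension as a lower bound. Pauly, Pradic and Soldà [PPS] showed that the combinatorial ingredients of the decidability proof, the additive Ramsey theorem and the shuffle principle, are equivalent to $\Sigma^0_2$-induction. For the decidability theorem itself, I know of no published upper bound other than the one inherited from Rabin's theorem.
* Avigad and Gasarch [AG] asked whether S2S stays decidable when set quantifiers range over the computable, arithmetical or hyperarithmetical sets. Taranovsky [Ta] asked this for the computable sets and other $\omega$-models. Kołodziejczyk noted in his reply that [KM] says nothing about decidability in $\omega$-models.

### New results

As in [PY], let $\Pi^1_1\text{-}\mathsf{CA}_0'$ be $\mathsf{ACA}_0$ plus "for all $X$ and $n$, the sequence of hyperjumps $X,\mathrm{HJ}(X),\dots,\mathrm{HJ}^n(X)$ exists".

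**Theorem A.** For every sufficiently large $d$, the following are equivalent over $\mathsf{RCA}_0$:

1. $\mathrm{Dec}_d(\mathbb Q)$;
2. $\mathrm{Dec}_d$ for the class of countable linear orders;
3. $\Pi^1_1\text{-}\mathsf{CA}_0'$.

By [PY], (3) is equivalent over $\mathsf{ACA}_0$ to $\Pi^1_3$-reflection for $\Pi^1_1\text{-}\mathsf{CA}_0$, and to the determinacy of all Boolean combinations of open sets. So decidability for $\mathbb Q$ is unprovable in $\Pi^1_1\text{-}\mathsf{CA}_0$, but provable once $\Sigma^1_2$-induction is added. It lies strictly between Büchi's and Rabin's theorems.

**Theorem B.** For every sufficiently large $d$, $\mathrm{Dec}_d(\mathbb T)$ is equivalent over $\mathsf{RCA}_0$ to $\mathsf{ACA}_0+\forall n\,(\Sigma^0_2)_n\text{-Det}$.

The new part of Theorem B is the implication from decidability.

**Theorem C.** Let set quantifiers range over a Turing ideal $\mathcal I$.

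1. If $(\omega,\mathcal I)\models\Pi^1_1\text{-}\mathsf{CA}_0$, the resulting theory of $\mathbb Q$ is the usual one. Otherwise it is undecidable.
2. If $(\omega,\mathcal I)\models\mathsf{ACA}_0+\forall n\,(\Sigma^0_2)_n\text{-Det}$, the resulting theory of $\mathbb T$ is the usual one. Otherwise it is undecidable.

In particular, both theories are undecidable for the computable, the arithmetical and the hyperarithmetical sets.

**Theorem D.** From an MSO formula $\varphi(\bar P,\bar X)$ one can compute $n$ such that, uniformly in $\bar P$, the oracle $\mathrm{HJ}^n(\bar P)$ decides whether $\mathbb Q\models\exists\bar X\varphi$ and computes a witness if there is one. No single $n$ works for all formulas.

There are two main new ingredients. An effective shuffle lemma (§4) shows that the usual transfinite condensation argument needs only finitely many hyperjumps. A reduced-power construction (§7) turns a failure of comprehension into undecidability.

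## 2. Standard facts

Fix a universal computable sequence of trees $T_e$ on $\mathbb N\times2$. Let $\mathrm{HJ}(Y)$ be the set of $e$ for which $T_e^Y=\{s:(s,Y{\restriction}|s|)\in T_e\}$ is well-founded. Write $X\le_h Z$ if $X$ is $\Delta^1_1$ in $Z$. The following facts are provable in $\Pi^1_1\text{-}\mathsf{CA}_0$ [Si, VII.1, VIII.3, VIII.4].

* **(H1)** The sets $\le_hZ$ are closed under arithmetical operations and may serve as parameters in $\Sigma^1_1(Z)$ and $\Pi^1_1(Z)$ formulas. If $\varphi$ is $\Pi^1_1(Z)$, so is $\exists X\le_hZ\,\varphi$.
* **(H2)** If $\varphi$ is $\Pi^1_1(Z)$ and $\forall n\,\exists X\le_hZ\,\varphi(n,X)$, then there is a sequence of witnesses that is $\le_hZ$. The same holds for number witnesses.
* **(H3)** $\mathrm{HJ}(Z)$ uniformly computes every $\Sigma^1_1(Z)$ or $\Pi^1_1(Z)$ set of numbers, and a member of every nonempty $\Sigma^1_1(Z)$ class of sets.

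In a finite semigroup $A$, say that $b$ *divides* $a$ if $a\in A^1bA^1$. Elements that divide each other are $\mathcal J$-equivalent. We use two finite facts from Green's theory [PP].

* **(G1)** If $g,e$ are $\mathcal J$-equivalent idempotents, then $g=st$ and $e=ts$ for some $s,t$.
* **(G2)** If $b$ is $\mathcal J$-equivalent to an idempotent $e$ and $eb=be=b$, then $b^m=e$ for some $m\ge1$.

## 3. Derivations

A *word* is a nonempty countable linear order labelled by a finite alphabet. Convex sets are always nonempty. A *condensation* is a partition into convex sets, coded as an equivalence relation. An order is *dense* if there is a point between any two distinct points. For nonempty $P$, a *$P$-shuffle* is a word over $P$ without endpoints in which every letter of $P$ occurs between any two positions.

An *algebra* is a finite semigroup $A$ with further operations $a^\omega$, $a^{\omega^*}$ and $P^\eta$, for $a\in A$ and $\emptyset\ne P\subseteq A$. The *basic words* over $A$, and their values, are:

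* finite words, whose value is their product;
* constant words with letter $a$ of type $\omega$ or $\omega^*$, with value $a^\omega$ or $a^{\omega^*}$;
* $P$-shuffles, with value $P^\eta$.

A *derivation* of a word $w$ over $A$ is a well-founded tree whose nodes carry a convex subset of $w$ and a value in $A$, subject to three conditions:

* The root carries all of $w$.
* Each leaf carries one position and its letter.
* The children of an internal node partition its set. Their values, in order, form a basic word whose value is that of the node.

The value of the derivation is the value of its root. Derivations are essentially the evaluation trees of Carton, Colcombet and Puppis [CCP], whose algebraic framework we follow.

Call $A$ *unambiguous* if no word has derivations with two different values. In that case, deriving one word in two ways gives
$$(st)^\omega=s(ts)^\omega,\qquad (a^m)^\omega=a^\omega=aa^\omega,\qquad ee=e^\omega=e\ \text{ for } e=P^\eta, \tag{1}$$
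together with the mirror identities.

**Lemma 1** ($\mathsf{ACA}_0$). The following hold, and the constructions in (a)–(c) are uniformly arithmetical.

(a) *Grafting.* Given derivations of the classes of a condensation, a derivation of the word of their values yields a derivation of the whole word with the same value.

(b) *Restriction.* A derivation of $w$ yields a derivation of each convex subword.

(c) Every word of type $\omega$ has a derivation with value $ag^\omega$, where $a$ and $g$ are products of finite factors and $g$ is idempotent. The mirror statement holds for $\omega^*$.

(d) Every dense word with at least two positions has an interval that is a shuffle.

*Proof.* For (a), attach the given derivations at the leaves. For (c), colour pairs $i<j$ by the product over $(i,j]$ and take an arithmetical homogeneous set. For (d), take an interval $(x,y)$ with the fewest letters, as in [PPS].

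For (b), by symmetry it suffices to restrict to a proper final segment $C$. The nodes meeting both $C$ and its complement form a path, which is finite by well-foundedness. So $C$ is a finite sum of sets, each of which is the union of a final segment of the children of a node on this path. A nonempty final segment of a basic word is either basic or one letter followed by a shuffle. Now apply (a). ∎

## 4. An effective shuffle lemma

The *shape* of a singleton is its letter. The shape of any other convex set is the pair $(\lambda,\rho)$ of the letters at its minimum and maximum, with $\bot$ for a missing endpoint. There are finitely many shapes.

The next lemma replaces a $\Pi^1_1$ condensation, locally, by a $\Delta^1_1$ shuffle.

**Lemma 2** ($\Pi^1_1\text{-}\mathsf{CA}_0$). Let $u\le_hX$ be a word with domain $D$, and let $Y=\mathrm{HJ}^2(X)$. Let $\approx$ be a $\Pi^1_1(Y)$ condensation of $D$ whose quotient is dense and has at least two points. Then there are a convex set $I$ and a condensation $E$ of $I$, both $\le_hY$, such that:

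* $I$ meets at least two $\approx$-classes;
* $E$ refines $\approx$;
* the shapes of the $E$-classes form a shuffle.

*Proof.* By Lemma 1(d), there is a convex union $I_0$ of $\approx$-classes whose shapes form a $P$-shuffle for some $P$. Call a convex set *good* if it has some condensation whose shapes form a $P$-shuffle. This is a $\Sigma^1_1$ property.

A *cut* is an initial segment $\alpha$ of $D$, possibly empty. It is *left-good* if $\alpha$ has a good final segment, and *right-good* if $D\setminus\alpha$ has a good initial segment. Each convex set is $\beta\setminus\alpha$ for its lower cut $\alpha$ and its upper cut $\beta$. We use two kinds of convex sets.

* A *tile* lies within one $\approx$-class, has shape in $P$, and has a left-good lower cut and a right-good upper cut.
* A *hole* lies within $I_0$, and has a right-good lower cut and a left-good upper cut.

Every $\approx$-class in $I_0$ is a tile. A tile is *inside* a hole $R$ if $R$ has points both below and above it. Removing such a tile from $R$ leaves two holes.

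**Claim 1.** Let $R$ be a hole. Inside $R$ there are tiles of every shape in $P$. Moreover, every $x\in R$ belongs to a tile inside $R$.

Since the lower cut of $R$ is right-good, we have:

> $(*)$ For every $y\in R$ and $p\in P$, there is a convex $C\subseteq R$ of shape $p$, entirely below $y$, with points of $R$ below it, and with left-good lower cut and right-good upper cut.

Indeed, take a sufficiently early class of shape $p$ in a condensation witnessing right-goodness. The mirror statement also holds.

If $R$ lies within one $\approx$-class, $(*)$ supplies tiles of all shapes. Otherwise, whole $\approx$-classes of all shapes lie between two points of $R$.

Now let $x\in R$, and let $K$ be its $\approx$-class, of shape $p$. If $R$ has points below $K$, keep the lower cut of $K$. Otherwise, all points of $R$ below $x$ belong to $K$. Then the set $C$ given by $(*)$ for $x$ and $p$ lies in $K$, so $p$ is not a singleton shape. In this case replace the lower cut of $K$ by that of $C$. The shape is unchanged, since $C$ also has shape $p$. Treat the upper cut symmetrically. The result is a tile inside $R$ containing $x$. This proves Claim 1.

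**Claim 2.** There is a sequence $\mathcal K\le_T\mathrm{HJ}(X)$ of cuts with the following property. Every tile $C$ can be shrunk, keeping any prescribed point, to a tile of the same shape with both cuts in $\mathcal K$.

Put all the cuts $\{z:z<x\}$ and $\{z:z\le x\}$ into $\mathcal K$. For $x\in D$, let
$$G_x=\{\alpha:\ \alpha\text{ is a left-good cut},\ x\notin\alpha,\ D\setminus\alpha\text{ has no minimum}\}.$$
These classes are uniformly $\Sigma^1_1(X)$. Put $\alpha_x=\bigcup G_x$ into $\mathcal K$. For each $y\in\alpha_x$, also put in some $\alpha_{x,y}\in G_x$ containing $y$. Add the cuts given by the mirror construction. By (H3), $\mathcal K\le_T\mathrm{HJ}(X)$.

Singleton tiles need no change. For any other tile $C$, fix $x<x'$ in $C$, one of which is the prescribed point. If $C$ has a minimum, its lower cut $\alpha$ is already in $\mathcal K$. Otherwise $\alpha\in G_x$. If $\alpha=\alpha_x$, keep it. If not, choose $y\in\alpha_x\setminus\alpha$ and replace $\alpha$ by the larger cut $\alpha_{x,y}$. The resulting set still contains $x$ and $x'$, has no minimum, and has a left-good lower cut. Treat the upper cut in the same way, using $x'$. This proves Claim 2.

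From now on, use only tiles and holes with cuts in $\mathcal K$, coded by pairs of indices. Shrink two distinct $\approx$-classes of $I_0$ to such tiles, and let $I$ be the set of points between them. Then $I$ is a hole, and it contains infinitely many $\approx$-classes.

The oracle $Y$ decides which members of $\mathcal K$ are left-good and which are right-good. Hence being a hole contained in $I$ is arithmetical in $Y$, and being a tile is $\Pi^1_1(Y)$. By the two claims and (H2), some function $f\le_hY$ selects a tile inside any given hole $R\subseteq I$, either with a prescribed shape or containing a prescribed point of $R$.

Start with the single hole $I$. At stage $s$, if the number $s$ is an uncovered point of $I$, use $f$ to cover it by a tile inside its hole. Then, for each $p\in P$ in turn, use $f$ to put a tile of shape $p$ inside every current hole.

Each stage leaves a finite alternating list of holes and tiles, beginning and ending with a hole. The construction is arithmetical in $f\oplus Y$. The tiles placed partition $I$, and every shape in $P$ occurs before each tile, after each tile, and between any two tiles. So they form the required condensation $E$. ∎

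## 5. Finitely many hyperjumps suffice

Work in $\Pi^1_1\text{-}\mathsf{CA}_0'$. Let $A$ be unambiguous and let $w\le_hZ$ be a word over $A$. A convex set is *$Z$-derivable* if it has a derivation $\le_hZ$. Write $x\sim_Zy$ if the closed interval between $x$ and $y$ is $Z$-derivable.

**Lemma 3.**

(a) The relation $\sim_Z$ is a $\Pi^1_1(Z)$ condensation. A convex set $C\le_hZ$ is $Z$-derivable if and only if it lies within one class.

(b) The quotient by $\sim_Z$ is dense.

(c) There is a sequence of derivations of the classes that is $\le_h\mathrm{HJ}(Z)$.

*Proof.* (a) Being a derivation is $\Pi^1_1$, so (H1) gives the complexity. Restriction and grafting show that $\sim_Z$ is a condensation, and that each $Z$-derivable set lies within a class.

Conversely, let $C\le_hZ$ lie within a class. Splitting $C$ at a point and using symmetry, we may assume that it has a minimum $x_0$. If it also has a maximum, we are done. Otherwise take an arithmetical cofinal sequence $x_0<x_1<\cdots$. Each $(x_i,x_{i+1}]$ is $Z$-derivable. Choose derivations by (H2), and combine them by Lemma 1(a,c).

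(b) Suppose that $C<C'$ are adjacent classes, with $x\in C$ and $y\in C'$. The sets $C\cap[x,y]$ and $C'\cap[x,y]$ are $\Pi^1_1(Z)$ and complementary in $[x,y]$. Hence both are $\le_hZ$. By (a) and grafting, $x\sim_Zy$, a contradiction.

(c) Each class is computable from $\mathrm{HJ}(Z)$ and lies within a $\sim_{\mathrm{HJ}(Z)}$-class. Apply (a) and (H2). ∎

**Theorem 4** ($\Pi^1_1\text{-}\mathsf{CA}_0'$). Let $A$ be unambiguous, let $w\le_hZ_0$ be a word over $A$, and put $Z_i=\mathrm{HJ}^i(Z_0)$. Then $w$ is $Z_{3|A|}$-derivable.

*Proof.* **Part 1: assume that $w$ has some derivation.** By restriction, each convex set $C$ then has a value $v(C)$. Let $h(C)\in\{1,\dots,|A|\}$ be the number of divisors of $v(C)$. If $C\subseteq C'$, then $v(C)$ divides $v(C')$. So $h(C)\le h(C')$, and equality implies that the two values are $\mathcal J$-equivalent.

We prove by induction on $k\le|A|$ that
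$$\forall x\le y\ \big(h([x,y])\le k\ \to\ x\sim_{Z_{3k}}y\big). \tag{2}$$
This formula is $\Pi^1_1$ in the given derivation and the sequence $(Z_i)_{i\le3|A|}$, so the induction is available. The case $k=0$ is vacuous. The case $k=|A|$ finishes Part 1, by Lemma 3(a).

Assume (2) for $k$, and let $h([x,y])=k+1$. Work within $[x,y]$, and put
$$Z=Z_{3k},\qquad X=Z_{3k+1},\qquad Y=Z_{3k+3}.$$
Suppose for a contradiction that $x\not\sim_Yy$. Let $u$ be the word of values of the $\sim_Z$-classes. By Lemma 3, $u\le_hX$, and its domain $D$ is dense with at least two points. We identify each convex subset of $D$ with the union of its classes. By the induction hypothesis, every convex subset of $D$ with at least two points has its value in the $\mathcal J$-class $J$ of $v([x,y])$.

*The value of a convex subset of $D$ depends only on its shape in $u$.* To see this, take an interval of $u$ that is a shuffle, and let $e\in J$ be its value. By (1), $ee=e^\omega=e^{\omega^*}=e$.

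Let $C\subseteq D$ be convex without endpoints, and let $b=v(C)$. Cut $C$ along a cofinal sequence. Lemma 1(c) gives $b=ag^\omega$ for some idempotent $g\in J$. Write $g=st$ and $e=ts$, by (G1). Then $g^\omega=se^\omega=se$, so $be=b$. Symmetrically, $eb=b$. By (G2), $b^m=e$ for some $m$. Therefore $b^\omega=e^\omega=e$, and
$$b=be=bb^\omega=b^\omega=e.$$
Since $D$ is dense, a convex set of shape $(\lambda,\rho)$ thus has value $\lambda e\rho$, where $\bot$ is omitted. A singleton has its letter as value. This proves the assertion.

Apply Lemma 2 to $u$ and the condensation of $D$ induced by $\sim_Y$, obtaining $I$ and $E$. By Lemma 3(a) and (H2), the $E$-classes have a sequence of derivations $\le_hY$. Their shapes form a shuffle, so their values do too. Grafting shows that $I$ is $Y$-derivable. But $I$ meets two $\sim_Y$-classes, contradicting Lemma 3(a).

**Part 2: the general case.** Let $Z=Z_{3|A|}$, and suppose that $\sim_Z$ has more than one class. By Lemmas 3(b,c) and 1(d), the values of some interval of classes form a shuffle. By grafting, the union of these classes has a derivation. Take $x<y$ in different classes of this union. By restriction, Part 1 applies to $[x,y]$. It gives $x\sim_Zy$, a contradiction. So there is only one class, and Lemma 3(a) finishes the proof. ∎

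## 6. The decision procedure

Continue in $\Pi^1_1\text{-}\mathsf{CA}_0'$. By Theorem 4, every word over an unambiguous algebra has exactly one value. We first record three observations.

**Products.** A derivation over a finite product of algebras projects to a derivation over each factor. So a product of unambiguous algebras is unambiguous, and its values are computed componentwise.

**Generation.** The values of words over $B\subseteq A$ are exactly the elements of the subalgebra generated by $B$. One inclusion follows by arithmetical transfinite induction on a derivation. For the other, a term over $B$ uniformly describes a computable word together with a computable derivation of finite height.

**Invariants.** Let $\tau$ be an arithmetical isomorphism invariant of words, taking values in an algebra $B$. Suppose that each $b\in B$ equals $\tau(w_b)$ for uniformly computable words $w_b$. Suppose also that whenever the invariants of the summands of a sum form a basic word, its value is the invariant of the sum.

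Then $B$ is unambiguous. Indeed, substitute $w_b$ for each letter $b$. By arithmetical transfinite induction, the value of any derivation is the invariant of the substituted word. In particular, $\tau(w)$ is the value of the word of invariants of the letters of $w$.

We now treat projection. A *selection* from a word $W$ of nonempty subsets of $A$ is a word $u$ on the same order with $u(x)\in W(x)$ for all $x$.

**Lemma 5.** From $A$ one can compute an algebra $A'$ on the nonempty subsets of $A$ with the following property. If $A$ is unambiguous, then so is $A'$, and the value of a word over $A'$ is the set of values of its selections.

*Proof.* Multiply subsets elementwise. Let $S^\omega$ consist of all $ab^\omega$ with $a,b$ in the subsemigroup generated by $S$. Define $S^{\omega^*}$ symmetrically.

To define $\mathcal P^\eta$, call a word over $\mathcal P$ *full* if every letter of $\mathcal P$ occurs strictly between any two distinct positions. The *profile* of a word is its shape if it is full, and $0$ otherwise. The $\mathcal P$-shuffles are exactly the words of profile $(\bot,\bot)$.

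The profile of a basic sum is computable from the profiles of its summands. Its shape is evident, and fullness is decided as follows.

* If some summand is not full, neither is the sum.
* A finite, $\omega$- or $\omega^*$-sum of full words is full exactly when no summand with a maximum is immediately followed by one with a minimum.
* A shuffle sum of full words is full exactly when some summand is not a singleton, or every letter of $\mathcal P$ occurs as a singleton summand.

By the observation on invariants, the profiles form an unambiguous algebra $B_{\mathcal P}$. Let $\mathcal P^\eta$ be the set of $a$ such that $((\bot,\bot),a)$ lies in the subalgebra of $B_{\mathcal P}\times A$ generated by $\{(S,b):b\in S\in\mathcal P\}$. This set is nonempty, as one sees by shuffling all the generators.

Every basic word over $A'$, say with value $S$, now has two properties:

(i) Every selection from it has its value in $S$.

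(ii) For each $a\in S$, we can obtain uniformly arithmetically a selection with a derivation of value $a$.

For finite words, both are immediate. For types $\omega$ and $\omega^*$, use Lemma 1(c) for (i) and ultimately periodic selections for (ii). For shuffles, (i) follows from generation in $B_{\mathcal P}\times A$. For (ii), take a term for $((\bot,\bot),a)$. The first projection of its word is a $\mathcal P$-shuffle, and a back-and-forth isomorphism transports it to the given shuffle.

Now take any derivation of a word $W$ over $A'$, with value $S_t$ at node $t$ and value $S$ at the root.

Let $u$ be a selection. Theorem 4 and restriction give a sequence of derivations of the restrictions of $u$ to the nodes. Let $a_t$ be their values. By (i), grafting and unambiguity of $A$, we have $a_t\in S_t$ whenever this holds at all children of $t$. By arithmetical transfinite induction, the value of $u$ is in $S$.

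Conversely, let $a\in S$. Assign $a$ to the root, and recursively use (ii) to assign elements to the children of each node. The leaves then define a selection. Replace each internal node by the derivation supplied by (ii). The resulting tree is well-founded, since an infinite path would either stay within one inserted derivation or induce an infinite path in the original tree. So the selection has value $a$.

Thus $S$ is the set of values of selections from $W$. In particular, it does not depend on the derivation. ∎

**Proof of (3)⇒(1),(2) in Theorem A.** View an assignment to the free variables of $\varphi$ as a word of bit vectors, representing points by singletons. We compute an algebra $A_\varphi$, a map $h_\varphi$ from bit vectors to $A_\varphi$, and a set $F_\varphi\subseteq A_\varphi$. We require that $A_\varphi$ be unambiguous, and that an assignment satisfy $\varphi$ exactly when its image under $h_\varphi$ has value in $F_\varphi$.

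* For atomic formulas, use the invariant "the set of subsequences of length at most two".
* For Boolean connectives, use products and complements.
* For an existential block, first take a product that checks that the quantified point variables are singletons. Call the resulting data $(A,h,F)$. Then use $A'$, the map $\sigma\mapsto\{h(\sigma,\tau):\tau\text{ a bit vector for the quantified variables}\}$, and the set $\{S:S\cap F\ne\emptyset\}$.
* Treat universal blocks by duality.

This is a single primitive recursive construction. Its correctness for depth $d$ follows by external induction on $d$.

For a sentence $\varphi$, let $a$ be the image of the empty bit vector. Then $\mathbb Q\models\varphi$ exactly when $\{a\}^\eta\in F_\varphi$. All nonempty countable orders satisfy $\varphi$ exactly when the subalgebra generated by $a$ is contained in $F_\varphi$. ∎

## 7. Decidability implies comprehension

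Work in $\mathsf{RCA}_0+\mathrm{Dec}_d(\mathbb Q)$. The sentences used in §§7–9 have depth bounded by an absolute constant, and we take $d$ larger than that constant. As in [KM, KMPS], decidability and $\Delta^0_1$-induction give:

**(Ind)** Induction holds for the truth of any computable sequence of sentences of depth at most $d$.

Provably in $\mathsf{RCA}_0$, countable linear orders embed uniformly in $\mathbb Q$ with ranges that exist as sets: choose images with increasing codes. Let $\mathrm{WO}(X)$ be the MSO formula "every nonempty subset of $X$ has a minimum".

**Lemma 6.** For every sequence $(L_m)$ of linear orders and every $r$, the set $\{m<r:L_m\text{ is well-ordered}\}$ exists. Bounded $\Sigma^0_2$-comprehension also holds.

*Proof.* Apply (Ind) to the sentences
$$\forall X_0\dots X_{r-1}\ \bigvee_{s\subseteq r}\Big(\bigwedge_{i\in s}\mathrm{WO}(X_i)\wedge\bigwedge_{i\in r\setminus s}\neg\mathrm{WO}(X_i)\Big).$$
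The induction step is an instance of excluded middle.

A $\Sigma^0_2$ statement is uniformly equivalent to the boundedness of a set of numbers computable from its parameters. A set of numbers is bounded exactly when the reverse order well-orders it. This gives the second assertion. ∎

Fix a sequence $(L_m)$, and write $V(m)$ for "$L_m$ is well-ordered". **Suppose that $\{m:V(m)\}$ does not exist.** We will derive a contradiction.

For $n\ge2$, call a set $K\subseteq\mathbb N^n$ *small* if some function assigns to each $k\in K$ a pair $i\ne j$ with $V(k_i)\leftrightarrow V(k_j)$. Small sets are closed under subsets and binary unions.

**Lemma 7.** $\mathbb N^n$ is not small.

*Proof.* Suppose that $g$ witnesses that it is small. Call $m,m'$ *adjacent* if $\{m,m'\}=\{k_i,k_j\}$ for some $k$ with $g(k)=(i,j)$. Adjacency is $\Sigma^0_1$, and adjacent numbers agree on $V$.

No independent set of this graph has $n$ elements. By bounded $\Sigma^0_2$-comprehension, there is a finite independent set $F$ of maximum size. Every number outside $F$ is adjacent to a member of $F$. Searching gives a function $f:\mathbb N\to F$ with $V(m)\leftrightarrow V(f(m))$ for all $m$. The set $\{m\in F:V(m)\}$ exists by Lemma 6. Its preimage under $f$ is $\{m:V(m)\}$, a contradiction. ∎

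Let $\mathfrak F$ be a structure on $\{0,\dots,n-1\}$ with finitely many binary relations. Its *reduced power* $\mathfrak F^*$ consists of all functions $s:\mathbb N^n\to n$, with
$$R(s,t)\iff\{k:(s(k),t(k))\notin R^{\mathfrak F}\}\text{ is small}.$$

**Lemma 8.** There are fixed MSO formulas which, with suitable parameters, interpret any such $\mathfrak F^*$ in $\mathbb Q$.

*Proof.* For $x\in M\subseteq\mathbb Q$, the *$M$-zone* of $x$ consists of the points $z>x$ with $M\cap(x,z]=\emptyset$.

The parameters are a set $B$ of markers, a set $C$ of cells, a set $E\subseteq C$ of element cells, a set $C_R\subseteq C$ for each relation $R$, and data sets $W_1,W_2$. A *block* is the $B$-zone of a marker. For $i=1,2$, the *$i$-th bit* of a cell is the truth value of "the points of $W_i$ in its $C$-zone are well-ordered".

The domain of the interpretation consists of the sets $S\subseteq E$ with exactly one point in each block. The formula for $R(S,T)$ says that there is a set $U$ which, in each block, consists of either

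(α) one cell of $C_R$, whose two bits equal, respectively, the first bits of the cells of $S$ and $T$ in that block; or

(β) two distinct element cells with equal first bits.

Given $\mathfrak F$, arrange one block for each $k\in\mathbb N^n$, in order type $\omega$. Block $k$ has an element cell named $(j,j)$ for each $j<n$. It also has a cell of $C_R$ named $(i,j)$ for each $R$ and each $(i,j)\in R^{\mathfrak F}$. A cell named $(i,j)$ is followed by a copy of $L_{k_i}$ in $W_1$ and a copy of $L_{k_j}$ in $W_2$. So its bits are $V(k_i)$ and $V(k_j)$. Embed this order in $\mathbb Q$. Sets $S,T$ in the domain now correspond to functions $s,t:\mathbb N^n\to n$.

Let $K=\{k:(s(k),t(k))\notin R^{\mathfrak F}\}$. If $K$ is small, obtain $U$ by using (β) on $K$ and the cell of $C_R$ named $(s(k),t(k))$ elsewhere.

Conversely, let $U$ be given and let $k\in K$. Inspect the finitely many cells of block $k$. In case (β), we read off two distinct coordinates of $k$ that agree on $V$. In case (α), the chosen cell has a name $(i,j)\ne(s(k),t(k))$. Then one of $(i,s(k))$ and $(j,t(k))$ is such a pair of distinct coordinates, and we can tell which. So $K$ is small. ∎

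**Proposition 9.** $\mathsf{RCA}_0+\mathrm{Dec}_d(\mathbb Q)$ proves $\Pi^1_1\text{-}\mathsf{CA}_0$.

*Proof.* Continue under the supposition above. Let $M$ be a two-counter machine started with zero counters in state $q_0$. Use binary relations $\mathrm{Zero}$, $\mathrm{Succ}$, and $Q_q$ for each state $q$. Let $H_M$ be the conjunction of the universal closures of the following formulas:

* $\exists x\,(\mathrm{Zero}(x,x)\wedge Q_{q_0}(x,x))$.
* If $q$ increments the first counter and goes to $q'$:
$$Q_q(x,y)\to\exists x'\,(\mathrm{Succ}(x,x')\wedge Q_{q'}(x',y)).$$
* If $q$ goes to $q'$ when the first counter is zero, and otherwise decrements it and goes to $q''$:
$$Q_q(x,y)\wedge\mathrm{Zero}(x,x)\to Q_{q'}(x,y),\qquad Q_q(x,y)\wedge\mathrm{Succ}(x',x)\to Q_{q''}(x',y).$$
* The corresponding formulas for the second counter.
* $\neg Q_{\rm reject}(x,y)$.

Let $\varphi_M$ be the MSO sentence saying that, for some parameters, the formulas of Lemma 8 interpret a model of $H_M$. Its depth is bounded independently of $M$.

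*If $M$ accepts, then $\varphi_M$ is true.* Take $n\ge2$ larger than all counter values in the run. Define $\mathfrak F$ on $n$ with the usual zero and successor, and let $Q_q$ list the counter pairs that occur with state $q$. Then $\mathfrak F\models H_M$.

Also $\mathfrak F^*\models H_M$, by the usual argument for Horn sentences. The constant zero function witnesses the first formula. If the premises of a transition formula hold in $\mathfrak F^*$, they hold pointwise outside a union of at most two small sets. The conclusion then holds pointwise there too, with $x'=\min(x+1,n-1)$ as the witness for an increment. The last formula holds by Lemma 7.

*If $M$ rejects, then $\varphi_M$ is false.* If $(q,a,b)$ is the configuration at time $t$, let $\chi_t$ be
$$\exists x_0\dots x_a\,y_0\dots y_b\ \Big(\mathrm{Zero}(x_0,x_0)\wedge\mathrm{Zero}(y_0,y_0)\wedge\bigwedge_{i<a}\mathrm{Succ}(x_i,x_{i+1})\wedge\bigwedge_{i<b}\mathrm{Succ}(y_i,y_{i+1})\wedge Q_q(x_a,y_b)\Big).$$
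In any interpreted model of $H_M$, the sentence $\chi_0$ holds, and $\chi_t$ implies $\chi_{t+1}$ by one transition formula. Apply (Ind) to the sentences "for all parameters, the interpreted structure satisfies $H_M\to\chi_t$". At the rejecting time, $\chi_t$ contradicts $H_M$. So no parameters interpret a model of $H_M$.

The recursion theorem and Minsky's simulation of Turing machines are available in $\mathsf{RCA}_0$. They give a machine $M$ that runs the decision procedure on $\varphi_M$, accepts if the answer is "false", and rejects otherwise. This is a contradiction.

Hence $\{m:L_m\text{ is well-ordered}\}$ exists for every sequence $(L_m)$. The reduction used in Lemma 6 now gives $\mathsf{ACA}_0$. Kleene–Brouwer orders then give $\Pi^1_1$-comprehension [Si, V.1, VI.1]. ∎

## 8. Iterating the hyperjump

**Proof of (1)⇒(3) in Theorem A.** By Proposition 9, we have $\Pi^1_1\text{-}\mathsf{CA}_0$. Let $\sigma_r$ say that, for all sets $Y_0$ and $N_i,P_i^0,P_i^1$ $(i\le r)$, there are $Y_1,\dots,Y_r$ satisfying, for all $i<r$ and all $x$,
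$$x\in Y_{i+1}\iff x\in N_{i+1}\ \text{ and }\ (P_i^1\cap Y_i)\cup(P_i^0\setminus Y_i)\text{ is well-ordered within the }N_{i+1}\text{-zone of }x. \tag{3}$$
These sentences have bounded depth. The sentence $\sigma_0$ is trivial, and $\sigma_r\to\sigma_{r+1}$ follows from $\Pi^1_1$-comprehension. By (Ind), all of them hold.

A *layer* is a sequence of linear orders $(L_e)$ whose points carry labels $(m,\varepsilon)\in\mathbb N\times2$. A point is *active* for a set $Y$ if $Y(m)=\varepsilon$. The layer sends $Y$ to the set of $e$ for which the active points of $L_e$ are well-ordered.

The hyperjump is the composite of two computable layers.

* The first sends $Y$ to the set of its initial strings. For a binary string $\tau$, the order $L_\tau$ lists each label $(m,1-\tau(m))$, for $m<|\tau|$, infinitely often in type $\omega^*$. It is empty if $\tau$ is empty.
* In the second, $L_e$ consists of the pairs $(s,\tau)\in T_e$, labelled $(\tau,1)$. They are ordered by the Kleene–Brouwer order on $s$, with ties broken lexicographically.

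So it suffices to show that any layers $\Lambda_0,\dots,\Lambda_{r-1}$ can be applied in succession to a given set $X$.

Build a forest with a root of level $i$ and index $e$ for every $i\le r$ and $e\in\mathbb N$. The children of a node of level $i+1$ and index $e$ form a copy of the order $L_e$ of $\Lambda_i$. A child labelled $(m,\varepsilon)$ has level $i$, index $m$ and sign $\varepsilon$. Order the forest lexicographically, with each node before its descendants, and embed it in $\mathbb Q$.

Let $N_i$ be the set of nodes of level $i$, and let $P_i^\varepsilon$ be the set of non-root nodes of level $i$ and sign $\varepsilon$. Let $Y_0$ be the set of nodes of level $0$ with index in $X$. For $x\in N_{i+1}$, the points of $P_i^0\cup P_i^1$ in the $N_{i+1}$-zone of $x$ are exactly its children.

Take $Y_1,\dots,Y_r$ from $\sigma_r$, and let $X_i$ be the set of indices of the level-$i$ roots in $Y_i$. By arithmetical induction on $i$, a node of level $i$ belongs to $Y_i$ exactly when its index belongs to $X_i$. For the step, note that two nodes of level $i+1$ with the same index have isomorphic orders of active children. Thus $X_0=X$, and (3) gives $X_{i+1}=\Lambda_i(X_i)$ for all $i<r$. ∎

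Finally, $\mathsf{RCA}_0$ proves that $\mathbb Q$ is the only countable dense order without endpoints. So statement (2) of Theorem A implies statement (1), with a constant loss of depth. This completes the proof of Theorem A.

## 9. Rabin's theorem over $\mathsf{RCA}_0$

The implication from determinacy in Theorem B follows from known results. By [PY], $\mathsf{ACA}_0+\forall n\,(\Sigma^0_2)_n\text{-Det}$ proves $\Pi^1_3$-reflection for $\Pi^1_2\text{-}\mathsf{CA}_0$. Positional determinacy of parity games with $n$ priorities is a $\Pi^1_3$ statement, with proofs in $\Pi^1_2\text{-}\mathsf{CA}_0$ given uniformly in $n$ [KM]. Reflection therefore gives it for all $n$. Over $\mathsf{ACA}_0$, this yields complementation of tree automata [KM, Theorem 3.1], and with it the correctness of the usual decision procedure at each standard depth.

For the converse, assume $\mathsf{RCA}_0+\mathrm{Dec}_d(\mathbb T)$. The infix order interprets $\mathbb Q$ in $\mathbb T$, so Proposition 9 gives $\Pi^1_1\text{-}\mathsf{CA}_0$. Subsets of $\mathbb T$ under the prefix order represent all countable forests. Our sentences may therefore quantify over forests with finitely many unary labels.

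**Lemma 10.** Fix a standard $c$, and let $d$ be sufficiently large. For every formula $\Phi$ of depth at most $c$ and every sequence $(U_m)$ of labelled trees, the set $\{m:U_m\models\Phi\}$ exists.

*Proof.* Repeat §7 with $V(m)$ meaning $U_m\models\Phi$. The first assertion of Lemma 6, Lemma 7 and the diagonal argument are unchanged. In Lemma 8, let the blocks be the trees of a forest, and let the cells of a block be the children of its root. In block $k$, a cell named $(i,j)$ has two distinguished children, which are the roots of copies of $U_{k_i}$ and $U_{k_j}$. Its bits say whether these two subtrees satisfy $\Phi$. ∎

A *game with $n$ priorities* is a forest with two kinds of nodes. A *terminal* node has a declared winner, and may have children. Any other node has an owner $0$ or $1$, a priority below $n$, and at least one child. Plays start anywhere, move from a node to a child chosen by its owner, and stop at the first terminal node. Player $0$ wins an infinite play if the largest priority seen infinitely often is even.

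A *solution* consists of a partition of the nodes into two winning regions and a choice of a child at each nonterminal node. Each player must win every play that starts in their region and in which they follow the choices. The regions are unique, as one sees by playing two solutions against each other.

Let $\mathrm{Sol}_n$ say that every game with $n$ priorities has a solution. These are MSO sentences of bounded depth, and $\mathrm{Sol}_0$ is trivial. We prove $\mathrm{Sol}_n\to\mathrm{Sol}_{n+1}$. Then (Ind) gives determinacy of all parity games on trees, which implies $\forall n\,(\Sigma^0_2)_n\text{-Det}$ [KM, §2.3].

Assume $\mathrm{Sol}_n$. By taking disjoint unions, we can solve sequences of games simultaneously. Let $G$ have $n+1$ priorities. Let $H$ be its set of nodes of priority $n$, and let $i$ be the player who loses if $H$ is visited infinitely often.

For $Z\subseteq H$, obtain $G[Z]$ by making the nodes of $H$ terminal, with $i$ winning exactly at those in $Z$. Let $\mathrm{Win}(Z)$ be the region of $i$ in $G[Z]$. Let $\Gamma(Z)$ be the set of $x\in H$ from which, in $G$, player $i$ can force the next node into $\mathrm{Win}(Z)$. Both operators are monotone, again by playing solutions against each other. Both can be applied to sequences of sets.

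An *iteration* is a set $W\subseteq H$ with a prewellordering $\preceq$, whose strict part is $\prec$, such that
$$\Gamma(\{z:z\prec x\})=\{z:z\preceq x\}\qquad\text{for all }x\in W.$$
We seek an iteration with $\Gamma(W)=W$, using the idea of stage comparison [Mo]. For $R\subseteq H^2$, put
$$R_x=\{z:(z,x)\in R\},\qquad\Delta(R)=\{(x,y)\in H^2:y\notin\Gamma(R_x)\}.$$
The operator $\Delta$ reverses inclusions, so $\Delta^2$ is monotone.

**Step 1: $\Delta^2$ has a fixed point.** For $x,y\in H$, define a tree $U_{x,y}$ by unfolding the following description. Its root is a *pair node* of type $(x,y)$. Below the root is a copy of $G$ with $y$ marked. Each $z\in H$ in this copy has one extra child, which is the root of a copy of $U_{z,x}$. A unary label identifies the pair nodes.

For a set $S$ of pair nodes, define $\hat\Delta(S)$ as follows. At a given pair node, let $Z$ be the set of nodes in its copy of $H$ whose extra child lies in $S$. The pair node belongs to $\hat\Delta(S)$ if its marked node is not in $\Gamma(Z)$.

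The set $\hat\Delta(S)$ exists by $\mathrm{Sol}_n$. By quantifying over solutions, it is definable at a depth independent of $n$. If $S$ consists of the pair nodes with type in $R$, then $\hat\Delta(S)$ consists of those with type in $\Delta(R)$.

Call $S$ *closed* if $\hat\Delta^2(S)\subseteq S$. By Lemma 10, the set
$$R=\{(x,y):\text{the root of }U_{x,y}\text{ belongs to every closed set}\}$$
exists. The restriction of a closed set to the subtree of a pair node is closed. So every closed set contains all pair nodes with type in $R$, and hence all those with type in $\Delta^2(R)$. This shows $\Delta^2(R)\subseteq R$.

By monotonicity, the pair nodes with type in $\Delta^2(R)$ then form a closed set. This gives $R\subseteq\Delta^2(R)$. Put $R'=\Delta(R)$, so that $R=\Delta(R')$.

**Step 2: there is an iteration with $\Gamma(W)=W$.** We first show, for every iteration $(W,\preceq)$ and every $x\in W$, that
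$$R_x=R'_x=\{z:z\prec x\}. \tag{4}$$
Use arithmetical transfinite induction on $x$. If $z\prec x$, the induction hypothesis gives $x\notin\Gamma(R'_z)$, so $z\in R_x$. Now suppose that $z\in H$ does not satisfy $z\prec x$. For each $y\prec x$ we have $z\notin\Gamma(R_y)$, that is, $y\in R'_z$. By monotonicity, $x\in\Gamma(R'_z)$, so $z\notin R_x$. Exchanging $R$ and $R'$ completes the proof of (4).

By (4), every iteration is ordered by $R$ and closed under $R$-predecessors. Moreover, any two iterations $W_1,W_2$ are nested. Indeed, let $y\in W_2\setminus W_1$ and $x\in W_1$. Since $\Gamma(R'_x)\subseteq W_1$, we have $y\notin\Gamma(R'_x)$. Hence $x\in R_y\subseteq W_2$.

A node $x$ belongs to some iteration exactly when $\Gamma(R_x)$, strictly ordered by $R$, is an iteration containing $x$. This condition is $\Pi^1_1$ in $R$ and the sequence $(\Gamma(R_y))_y$, because by (4) the predecessor set of each $y$ must be $R_y$. So the union $W$ of all iterations exists, and it is the largest iteration.

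Monotonicity gives $W\subseteq\Gamma(W)$. If the inclusion were proper, we could add $\Gamma(W)\setminus W$ as a new top level. Thus $\Gamma(W)=W$.

**Step 3: solving $G$.** This is the usual ranking argument. The *stages* are the sets $\{z:z\prec x\}$ for $x\in W$, together with $W$ itself. They are well-ordered by inclusion. Fix solutions of $G[Z]$ for all stages $Z$. The *rank* of $v\in\mathrm{Win}(W)$ is the least stage $Z$ with $v\in\mathrm{Win}(Z)$.

On $\mathrm{Win}(W)\setminus H$, player $i$ follows the solution for the current rank. At $x\in W$, player $i$ forces the next node into $\mathrm{Win}(\{z:z\prec x\})$. Along a play, the rank never increases, and it strictly decreases after each visit to $H$. So the play eventually avoids $H$ and follows a single solution, and $i$ wins it.

Outside $\mathrm{Win}(W)$, the opponent follows the solution of $G[W]$. At nodes of $H\setminus W=H\setminus\Gamma(W)$, the opponent can keep the next node outside $\mathrm{Win}(W)$. If $H$ is visited infinitely often, the opponent wins by the choice of $i$. Otherwise the opponent wins by the solution of $G[W]$.

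This proves $\mathrm{Sol}_{n+1}$, and with it Theorem B. ∎

## 10. Consequences

**Proof of Theorem C.** The structure $(\omega,\mathcal I)$ satisfies $\mathsf{RCA}_0$ and full induction. So it satisfies $\Pi^1_1\text{-}\mathsf{CA}_0'$ exactly when it satisfies $\Pi^1_1\text{-}\mathsf{CA}_0$. Its formulas and its Turing machines are the standard ones.

If the relevant axiom fails, Theorem A or B shows that a fragment of bounded depth is already undecidable. If it holds, the algorithm of §6, or the automata algorithm of §9, is correct at every depth both in $(\omega,\mathcal I)$ and in the full model. So the two theories coincide.

The computable, arithmetical and hyperarithmetical sets all fail $\Pi^1_1\text{-}\mathsf{CA}_0$ [Si]. Since $\mathbb Q$ is interpretable in $\mathbb T$, the last assertion follows. ∎

**Proof of Theorem D.** Let $(A,h,F)$ be the data of §6 for $\exists\bar X\varphi$, and let $Z=\mathrm{HJ}^{3|A|}(\bar P)$. By Theorem 4, the formula holds exactly when its word has a derivation $\le_hZ$ with value in $F$. This condition is uniformly $\Pi^1_1(Z)$, so $\mathrm{HJ}(Z)$ decides it.

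If the condition holds, $\mathrm{HJ}(Z)$ can find a hyperarithmetical index for such a derivation and compute the derivation. The proof of Lemma 5 extracts a witness from it uniformly arithmetically. Thus $n=3|A|+2$ suffices.

For each standard $r$, the sets $Y_i$ in (3) are MSO-definable from their parameters. So §8 reduces membership in $\mathrm{HJ}^m(X)$ to the truth of one MSO formula, with parameters uniformly computable from $X$. Since $\mathrm{HJ}^{n+1}(X)\not\le_T\mathrm{HJ}^n(X)$, no single $n$ works for all formulas. ∎

In the language of [PPS], these two reductions show that the evaluation problem $(\varphi,\bar P)\mapsto\{q:\mathbb Q\models\varphi(q,\bar P)\}$ is Weihrauch equivalent to $(n,X)\mapsto\mathrm{HJ}^n(X)$.

## References

[AG] J. Avigad and W. Gasarch, *A question about decidability of S2S*, FOM mailing list, 24 May 2001.

[CCP] O. Carton, T. Colcombet and G. Puppis, *An algebraic approach to MSO-definability on countable linear orderings*, J. Symbolic Logic 83 (2018); arXiv:1702.05342.

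[KM] L. Kołodziejczyk and H. Michalewski, *How unprovable is Rabin's decidability theorem?*, LICS 2016; arXiv:1508.06780.

[KMPS] L. Kołodziejczyk, H. Michalewski, C. Pradic and M. Skrzypczak, *The logical strength of Büchi's decidability theorem*, Log. Methods Comput. Sci. 15(2) (2019); arXiv:1608.07514.

[Mo] Y. Moschovakis, *Elementary Induction on Abstract Structures*, North-Holland, 1974.

[PP] D. Perrin and J.-É. Pin, *Infinite Words*, Elsevier, 2004.

[PPS] A. Pauly, C. Pradic and G. Soldà, *On the Weihrauch degree of the additive Ramsey theorem*, arXiv, 2023.

[Pr] C. Pradic, *Some proof-theoretical approaches to Monadic Second-Order logic*, PhD thesis, 2020.

[PY] L. Pacheco and K. Yokoyama, *Determinacy and reflection principles in second-order arithmetic*, arXiv:2209.04082.

[Ra] M. Rabin, *Decidability of second-order theories and automata on infinite trees*, Trans. Amer. Math. Soc. 141 (1969).

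[Sh] S. Shelah, *The monadic theory of order*, Ann. of Math. 102 (1975).

[Si] S. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.

[Ta] D. Taranovsky, *Question on decidability of S2S*, FOM mailing list, 14 October 2015; reply by L. Kołodziejczyk, 16 October 2015.
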